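\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Ob}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{The obstruction tensor of a homogeneous Ricci soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Fefferman--Graham obstruction tensor of every homogeneous Ricci soliton of even dimension $n\geq4$. It is a multiple of the trace-free Ricci tensor, and the multiple is governed by a universal polynomial in $sc^2/|Ric|^2$. Consequently, all of these spaces are solitons of the ambient obstruction flow.

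The smallest non-negative zero of the polynomial is $4-4/n$, and there we give the Poincar\'e--Einstein metric in closed form. This yields closed obstruction-flat manifolds, nowhere conformally Einstein, in all even dimensions $n\geq6$. For $n\geq 24$ they may be chosen to be nilmanifolds.

Finally, we show that in high dimensions the obstruction flow on a nilmanifold can become singular in finite time. In dimension four, neither of these phenomena occurs for left-invariant metrics on nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of even dimension $n\geq4$. The \emph{obstruction tensor} $\Ob$ of Fefferman and Graham is a conformally covariant symmetric $2$-tensor of order $n$ in the metric, equal to the Bach tensor when $n=4$ \cite{FG,GH}. On metrics of constant scalar curvature, the ambient obstruction flow of Bahuaud and Helliwell \cite{BH} (see also \cite{Lopez}) is, up to a constant rescaling of time,
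\begin{equation}\label{eqn: flow}
\frac{\partial}{\partial t}g=(-1)^{n/2}\,\Ob_g .
\end{equation}
Such a metric is an \emph{obstruction soliton} if
\begin{equation}\label{eqn: O soliton}
(-1)^{n/2}\,\Ob_g=\lambda g+\mathcal L_Yg
\end{equation}
for some vector field $Y$ and $\lambda\in\mathbb R$. It is expanding if $\lambda>0$ and shrinking if $\lambda<0$. This paper concerns homogeneous solutions of these equations.

In dimension four a good deal is known. Bach-flat Lie groups were found in \cite{AGS}, and the flow on homogeneous products was analyzed by Helliwell \cite{Helliwell}. Thompson \cite{Thompson:Bach} completed the picture for nilpotent groups: every left-invariant solution is immortal, and on the indecomposable group it converges after rescaling to a non-gradient expanding soliton.

In higher dimensions, Griffin \cite{Griffin} showed that compact homogeneous obstruction solitons are obstruction-flat and that non-trivial homogeneous gradient solitons split off a Euclidean factor. To our knowledge, two basic problems have remained open for $n\geq6$. Are there homogeneous obstruction solitons which are not gradient? Does the four-dimensional picture for nilmanifolds persist? One difficulty is that the formula for $\Ob$ is unmanageable for general $n$.

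We answer the first question affirmatively and the second negatively. Both answers come from Ricci solitons, i.e.\ metrics satisfying
$$ric_g=cg+\mathcal L_Xg .$$
A non-flat homogeneous Ricci soliton has $c\neq0$, and we attach to it the number
$$m=\frac{sc}{c}=\frac{sc^2}{|Ric|^2}\in(0,n],$$
where $sc$ is the scalar curvature. For the product of an Einstein manifold with Euclidean space, $m$ is the dimension of the Einstein factor. In general $m$ need not be an integer.

\begin{thm}\label{thm: main}
For each even $n\geq4$ there is a polynomial $\omega_n$ with rational coefficients, of degree at most $n/2-1$, such that every non-flat homogeneous Ricci soliton of dimension $n$ satisfies
$$\Ob=\omega_n(m)\,c^{\,n/2-1}\Big(ric-\frac{sc}{n}\,g\Big).$$
In particular, it is an obstruction soliton, with
$$\lambda=\Big(1-\frac mn\Big)(-c)^{n/2}\,\omega_n(m).$$
\end{thm}

The polynomial is given by the recursion \eqref{eqn: recursion} below. The first three are
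\begin{gather*}
\omega_4=\tfrac13(3-m),\qquad \omega_6=\tfrac{3}{100}(5-m)(10-3m),\\
\omega_8=\tfrac{8}{9261}(7-m)(7-2m)(91-17m).
\end{gather*}
We claim no novelty for $n=4$. There the formula is essentially contained in the study of homogeneous critical metrics for quadratic curvature functionals \cite{BCGV}.

\begin{thm}\label{thm: signs}
Let $m_*=4-4/n$.
\begin{enumerate}
\item $\omega_n(m)>0$ for $0\leq m<m_*$.
\item $\omega_n(m_*)=\omega_n(n-1)=0$.
\item There is $\delta>0$, independent of $n$, such that $\omega_n(m)<0$ for $m_*<m\leq m_*+\delta$.
\end{enumerate}
\end{thm}

Let $P=\frac1{n-2}\big(Ric-\frac{sc}{2(n-1)}Id\big)$ be the Schouten endomorphism. The conditions $m<m_*$ and $m=m_*$ say precisely that $\sigma_2(P)<0$ and $\sigma_2(P)=0$, respectively.

\subsection*{Obstruction-flat metrics}
Poincar\'e--Einstein metrics with a given conformal infinity are seldom known explicitly. The standard Riemannian examples have as boundary an Einstein metric or a special product of two Einstein metrics \cite{GL}; see \cite{ALN} for examples in indefinite signature. The zero $m_*$ gives a new family.

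\begin{thm}\label{thm: filling}
Let $(M^n,g)$ be a non-flat expanding homogeneous Ricci soliton with $\sigma_2(P)=0$, scaled so that $c=-n$. Then
$$g_+=\frac{dx^2+g\big((1+x^2)^{-P}\,\cdot\,,\cdot\,\big)}{x^2}$$
is a complete metric on $(0,\infty)\times M$ with $ric_{g_+}=-n\,g_+$.
\end{thm}

\begin{thm}\label{thm: closed}
Let $n$ be even.
\begin{enumerate}
\item For $n\geq6$, the product of a closed hyperbolic $3$-manifold with a Heisenberg nilmanifold of dimension $n-3$ carries a locally homogeneous, obstruction-flat metric which is nowhere conformally Einstein.
\item For $n\geq24$, some closed $n$-dimensional nilmanifold carries such a metric.
\item For all sufficiently large $n$, some closed $n$-dimensional nilmanifold carries a locally homogeneous solution of \eqref{eqn: flow} whose curvature blows up in finite time.
\end{enumerate}
\end{thm}

The proofs rest on the fact that a homogeneous Ricci soliton evolves by automorphisms of its isometry group, generated by a symmetric derivation \cite{Jablonski:HRS,Jablonski:algebraic}. This confines the Fefferman--Graham expansion to a two-parameter family of metrics. Einstein metrics whose level sets move in this family were constructed, for unimodular solvsolitons, by Thompson \cite{Thompson:deformations}, and our ansatz is of the same kind. The new steps are the extraction of $\Ob$ from a single first-order equation, the closed-form solution at $m_*$, and the sign analysis.

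We do not classify all homogeneous obstruction solitons, and we do not locate every zero of $\omega_n$; see Section \ref{sec: questions}.

\section{Preliminaries}
\label{sec: preliminaries}

Throughout, $n=2\nu\geq4$. We write $ric$ for the Ricci tensor and $Ric$ for the corresponding endomorphism.

\subsection*{The obstruction tensor}
We use the following local characterization, which is Theorem 2.1 of \cite{GH}.

\begin{thm}[Fefferman--Graham, Graham--Hirachi]\label{thm: GH}
Let $g_+$ be a metric on $(0,\epsilon)\times M$ such that $x^2g_+$ extends smoothly, as a metric, to $x=0$ and induces $g$ there. Suppose that all components of $ric_{g_+}+ng_+$ are $O(x^{n-2})$. Then
$$\Ob_g=k_n\,\tf\Big(x^{2-n}(ric_{g_+}+ng_+)\big|_{TM}\Big),\qquad k_n=\frac{2^{n-2}\,(\nu-1)!^2}{n-2},$$
where $\tf$ is the trace-free part at $x=0$.
\end{thm}

The tensor $\Ob$ is natural, and $\Ob_{ug}=u^{1-\nu}\Ob_g$ for constants $u>0$.

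\subsection*{Homogeneous Ricci solitons}
Let $(M,g)$ be a non-flat homogeneous Ricci soliton. Along the Ricci flow the scalar curvature is $sc/(1-2ct)$, and its derivative at $t=0$ is $2|Ric|^2$. Hence
$$|Ric|^2=c\cdot sc .$$
Ricci-flat homogeneous spaces are flat \cite{AK}, so $c\neq0$. Set
$$\Pi=Id-\frac1c\,Ric,\qquad \tau=n-m .$$
The identity above gives
\begin{equation}\label{eqn: traces}
\tr\Pi=\tr\Pi^2=\tau .
\end{equation}
Thus $\Pi$ has the same first two traces as a projection of rank $\tau$, although it is usually not a projection.

Our computations are local and involve only tensors built from $g$ and $\Pi$, so we may assume that $M$ is simply connected. By \cite{Jablonski:HRS,Jablonski:algebraic}, the soliton is \emph{algebraic}. This means that $M=G/K$ for a connected group $G$ acting by isometries, and
$$Ric=c\,Id+D_{\mathfrak g/\mathfrak k}$$
at the base point $o$, for a derivation $D$ of $\mathfrak g$ preserving $\mathfrak k$.

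\begin{lemma}\label{lemma: automorphisms}
There is a one-parameter group $\varphi_h$ of diffeomorphisms of $M$ such that
$$\varphi_h^*g=g(e^{2h\Pi}\cdot,\cdot)\qquad\text{and}\qquad Ric_{\varphi_h^*g}=Ric_g=c\,(Id-\Pi).$$
\end{lemma}

\begin{proof}
We may take $G$ simply connected, and then $K$ is connected. The automorphisms $e^{-hD/c}$ of $\mathfrak g$ integrate to automorphisms of $G$ preserving $K$. These induce diffeomorphisms $\varphi_h$ which fix $o$, normalize the action of $G$, and have differential $e^{h\Pi}$ at $o$.

Both sides of each claimed equality are $G$-invariant, so it suffices to compare them at $o$. There the first holds because $\Pi$ is symmetric, and the second because $\Pi$ commutes with $Ric$.
\end{proof}

\section{Poincar\'e metrics over a soliton}
\label{sec: poincare}

In this section we prove Theorem \ref{thm: main}. Consider metrics of the form
$$g_+=dt^2+g_t,\qquad g_t=e^{2y(t)}\,g(e^{2\psi(t)\Pi}\cdot,\cdot),$$
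with $y'>0$. Put
$$w=-c\,e^{-2y},\qquad f=(y')^2,\qquad p=\psi'/y' .$$
We regard $f$ and $p$ as functions of $w$, so that $\frac d{dt}=-2y'\,w\frac d{dw}$. Define
\begin{align*}
V(p)&=n(n-1)+2\tau(n-1)p+\tau(\tau-1)p^2,\\
Z&=w-(n-w)p+2f\,w\frac{dp}{dw}.
\end{align*}

\begin{lemma}\label{lemma: reduction}
Assume that
\begin{equation}\label{eqn: constraint}
f\,V(p)=n(n-1)-mw .
\end{equation}
Then $E=Ric_{g_+}+n\,Id$ preserves the splitting $\mathbb R\partial_t\oplus TM$. Its tangential part is
$$E^T=T\,(Id+p\,\Pi)+Z\,\Pi,\qquad\text{where}\quad V(p)\,T=-\tau\big(n-1+(\tau-1)p\big)Z,$$
and $E\partial_t=(\tr E^T)\,\partial_t$.
\end{lemma}

\begin{proof}
The level sets of $t$ have shape operator $L=y'(Id+p\Pi)$ and mean curvature $H=y'(n+\tau p)$. By \eqref{eqn: traces}, $H^2-\tr L^2=fV(p)$. By Lemma \ref{lemma: automorphisms}, $Ric_{g_t}=-w(Id-\Pi)$.

Since $g_t$ has constant scalar curvature, $\Pi$ is divergence-free with respect to $g_t$. The Codazzi equation then shows that the mixed components of $E$ vanish. The remaining components are
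$$E^T=Ric_{g_t}-L'-HL+n\,Id,\qquad e=\ip{E\partial_t,\partial_t}=n-H'-\tr L^2 .$$
Thus $E^T=T\,Id+T_1\Pi$ with
$$T=n-w-y''-Hy',\qquad T_1=w-(py')'-Hpy',$$
and $T_1-pT=w-(n-w)p-p'y'=Z$. Moreover,
$$\tr E^T-e=n(n-1)-mw-fV(p)=0 .$$

It remains to find $T$. We have $\tr E=2e$, so the $\partial_t$-component of the Bianchi identity $\Div E=\frac12d\tr E$ reads $e'+He-\tr(LE^T)=e'$. Dividing $He=\tr(LE^T)$ by $y'$ and using \eqref{eqn: traces}, we obtain
$$(n+\tau p)\big((n+\tau p)T+\tau Z\big)=(n+2\tau p+\tau p^2)\,T+\tau(1+p)Z .$$
This is the stated relation.
\end{proof}

\subsection*{A first-order equation}
We take \eqref{eqn: constraint} as the definition of $f$. The Einstein equation is then the single equation $Z=0$ for $p(w)$. It simplifies in the variables
$$s=\frac{w}{w-n},\qquad q=-p,\qquad \theta=s\frac{d}{ds}.$$
Set
$$\beta=\frac{\tau-1}{n-1},\qquad R(q)=1-\frac{2\tau}{n}\,q+\frac{\tau\beta}{n}\,q^2,\qquad F=\frac{(1-s)(1-\beta s)}{R(q)} .$$
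Then $w=-ns/(1-s)$, $w\frac d{dw}=(1-s)\theta$ and $V(p)=n(n-1)R(q)$. Substituting, we find
\begin{equation}\label{eqn: Z}
f=\frac{F}{(1-s)^2},\qquad Z=\frac{2}{1-s}\Big(\nu(q-s)-F\,\theta q\Big).
\end{equation}

Let $\kappa=\frac{n}{n-2}=\frac{\nu}{\nu-1}$ and write $q=\kappa s+r$ with $r=\sum_{j=2}^{\nu-1}r_js^j$. Then
$$\nu(q-s)-F\theta q=(\nu-\theta)r-(\kappa s+\theta r)(F-1).$$
Denote by $[s^j]$ the coefficient of $s^j$ in a power series. We define the $r_j$ and a number $\Omega$ by
\begin{equation}\label{eqn: recursion}
\begin{aligned}
(\nu-j)\,r_j&=[s^j]\,(\kappa s+\theta r)(F-1),\qquad 2\leq j<\nu,\\
\Omega&=[s^\nu]\,(\kappa s+\theta r)(F-1).
\end{aligned}
\end{equation}
As $F-1=O(s)$, the coefficient of $s^j$ on the right involves only $r_2,\dots,r_{j-1}$, so this is a recursion. By induction, $r_j$ is a rational polynomial in $\tau$ of degree at most $j-1$, and $\Omega$ is one of degree at most $\nu-1$. We define
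$$\omega_n(m)=2k_n\,n^{-\nu}\,\Omega,\qquad \tau=n-m .$$

\subsection*{Proof of Theorem \ref{thm: main}}
Take $q$ as in \eqref{eqn: recursion}. Then $p$ and $f$ are analytic near $w=0$, with $p(0)=0$ and $f(0)=1$. Let $\psi=-\frac12\int_0^w p(v)\,v^{-1}dv$ and $x=e^{-y}$, so that $w=-cx^2$. Our metric becomes
$$g_+=x^{-2}\Big(f^{-1}dx^2+g(e^{2\psi\Pi}\cdot,\cdot)\Big),$$
and $x^2g_+$ is smooth up to $x=0$, where it induces $g$.

By \eqref{eqn: Z} and \eqref{eqn: recursion},
$$Z=-2\Omega s^\nu+O(s^{\nu+1})=-2\Omega\,(c/n)^\nu x^n+O(x^{n+2}).$$
Lemma \ref{lemma: reduction} gives $T=O(x^n)$. Hence $E=O(x^n)$ and $ric_{g_+}+ng_+=O(x^{n-2})$. Since $p\,T=O(x^{n+2})$, Theorem \ref{thm: GH} yields
$$\Ob=-2k_n\Omega\,(c/n)^\nu\,g\big((\Pi-\tfrac\tau n Id)\,\cdot,\cdot\big).$$
As $-c\,(\Pi-\frac\tau nId)$ is the trace-free part of $Ric$, this is the claimed formula.

Finally, $g(\Pi\cdot,\cdot)=\frac12\mathcal L_{Y_0}g$, where $Y_0$ generates $\varphi_h$. So \eqref{eqn: O soliton} holds with $\lambda=\frac\tau n(-c)^\nu\omega_n(m)$ and $Y$ a constant multiple of $Y_0$. \qed

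\begin{cor}\label{cor: solution}
Let $g$ be a non-Einstein homogeneous Ricci soliton, and let $\lambda$ be as in Theorem \ref{thm: main}.
\begin{enumerate}
\item The metrics
$$g(t)=u\,g\big(u^{-n\Pi/\tau}\cdot,\cdot\big),\qquad u=(1+\nu\lambda t)^{1/\nu},$$
solve \eqref{eqn: flow}. They are invariant under all isometries of $g$, and $g(t)$ is locally isometric to $ug$.
\item If $\lambda\neq0$ and $g$ is not locally the product of an Einstein metric and a flat metric, then $g$ is not a gradient obstruction soliton.
\end{enumerate}
\end{cor}

\begin{proof}
We have $g(t)=u\,\varphi_h^*g$ with $e^{2h}=u^{-n/\tau}$, and $u'=\lambda u^{1-\nu}$. By naturality and scaling of $\Ob$, both sides of \eqref{eqn: flow} equal $\lambda u^{-\nu}g(t)\big((Id-\frac n\tau\Pi)\cdot,\cdot\big)$. This proves (i).

If $\lambda\neq0$, then $\Ob$ is a non-zero multiple of the trace-free Ricci tensor. A solution of \eqref{eqn: O soliton} with $Y$ a gradient would therefore make $g$ a gradient Ricci soliton. Homogeneous gradient Ricci solitons are locally products of an Einstein metric and a flat one \cite{PW}. This proves (ii).
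\end{proof}

\section{Zeros and signs}
\label{sec: signs}

This section contains the proofs of Theorems \ref{thm: signs} and \ref{thm: filling}. For $0\leq m\leq n$ we factor
$$R(q)=(1-\alpha_+q)(1-\alpha_-q),\qquad \alpha_\pm=\frac1n\Big(\tau\pm\sqrt{\frac{\tau m}{n-1}}\Big),$$
and we put $a=\kappa\alpha_+\geq b=\kappa\alpha_-$. Using $a+b=2\tau/(n-2)$ and $ab=\kappa^2\tau\beta/n$, one checks that
\begin{align}
\varepsilon:=a+b-1-\beta&=\frac{n\,(m_*-m)}{(n-1)(n-2)},\label{eqn: eps}\\
(1-a)(1-b)&=\frac{n\,(m_*-m)(1-m)}{(n-1)(n-2)^2}.\label{eqn: product}
\end{align}
Now write $F=F_0W$, where
$$F_0=\frac{(1-s)(1-\beta s)}{(1-as)(1-bs)},\qquad W=\Big(1-\frac{\alpha_+r}{1-as}\Big)^{-1}\Big(1-\frac{\alpha_-r}{1-bs}\Big)^{-1}.$$
Since $a\varepsilon-ab+\beta=(a-1)(a-\beta)$, we have
\begin{equation}\label{eqn: F0}
F_0-1=\frac{s}{1-bs}\Big(\varepsilon+(a-1)(a-\beta)\frac{s}{1-as}\Big).
\end{equation}

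\subsection*{Two exact solutions}
We first prove Theorem \ref{thm: signs} (ii). If $Z=0$ has an analytic solution $q=\kappa s+O(s^2)$, then its Taylor coefficients obey \eqref{eqn: recursion} and $\Omega=0$.

For $m=m_*$, equations \eqref{eqn: eps} and \eqref{eqn: product} give $\{a,b\}=\{1,\beta\}$, so $F_0=1$. Thus $q=\kappa s$ is a solution.

For $m=n-1$ we have $\beta=0$ and $R(q)=1-q/\nu$. Here $q=\nu s/(\nu-1+s)$ is a solution, because $\nu(q-s)$ and $F\theta q$ both equal $\nu s(1-s)/(\nu-1+s)$.

\begin{proof}[Proof of Theorem \ref{thm: filling}]
Here $m=m_*$ and $c=-n$. Take $q=\kappa s$ on the range $0<w<n$, that is, $s<0$. Since $\beta=(n-4)/n\geq0$, we have $R(q)=(1-s)(1-\beta s)>0$ on this range. As $Z=0$, Lemma \ref{lemma: reduction} gives $E=0$.

By \eqref{eqn: Z}, $f=(1-w/n)^2$. With $w=ne^{-2y}$ this gives $y'=1-e^{-2y}$ and $\psi'=py'=\kappa e^{-2y}$. These equations are solved, for all $t\in\mathbb R$, by
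$$e^{2y}=1+e^{2t},\qquad e^{2\psi}=(1+e^{-2t})^{-\kappa}.$$
Setting $x=e^{-t}$, we get $g_t=x^{-2}g\big((1+x^2)^{Id-\kappa\Pi}\cdot,\cdot\big)$. Since $sc=-4(n-1)$, the Schouten endomorphism is $P=\kappa\Pi-Id$, which gives the stated formula.

On bounded intervals of $t$ the metrics $g_t$ are uniformly equivalent to the complete metric $g$. Hence $g_+$ is complete.
\end{proof}

\subsection*{Below the first zero}
Next we prove Theorem \ref{thm: signs} (i). Let $0\leq m<m_*$. Then $\varepsilon>0$ and $\tau>1$, so $0<\beta\leq1$ and $\alpha_\pm>0$.

We claim that $a\geq1$. If $m\geq1$, the right side of \eqref{eqn: product} is non-positive, and the claim follows from $a\geq b$. If $m<1$, then $a+b=2\tau/(n-2)>2$, and again $a>1$.

By \eqref{eqn: F0}, every coefficient $[s^j]F_0$ with $j\geq1$ is positive. If $r_2,\dots,r_{j-1}$ are positive, then the coefficients of $W$ are non-negative up to order $j-1$. Therefore
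$$[s^j]\,(\kappa s+\theta r)(F_0W-1)\geq\kappa\,[s^{j-1}]F_0>0 .$$
By induction all $r_j$ are positive, and so is $\Omega$.

\subsection*{Above the first zero}
Lastly we prove Theorem \ref{thm: signs} (iii). For $n=4$ we have $\Omega=\kappa\varepsilon$, which is negative for $m>m_*$. So let $n\geq6$ and $\eta=m-m_*\in(0,\frac14]$. Below, $C$ and $c_0$ denote positive constants independent of $n$ and $\eta$, and $C$ may change from line to line.

\begin{lemma}\label{lemma: gamma}
We have $0<b\leq a<1$ and $a^\nu\geq c_0$. The series $\gamma=1-F_0=\sum_{j\geq1}\gamma_js^j$ satisfies $\gamma_1>0$ and $0\leq\gamma_j\leq C\eta/n$ for $j\leq\nu$.
\end{lemma}

\begin{proof}
Here $\frac{10}3<m<\frac{17}4$. Thus $\tau>1$, which gives $b>0$. The right side of \eqref{eqn: product} is positive and $a+b<2$, so $a,b<1$. Next,
$$b\leq\frac{a+b}2=\frac{\tau}{n-2}=1-\frac{m-2}{n-2}\leq a .$$
This shows that $a>\beta$ and $a^\nu\geq c_0$. It also shows that $1-b\geq\frac{m-2}{n-2}$, so \eqref{eqn: product} gives $1-a\leq C\eta/n$.

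Further, $a-\beta\leq1-\beta\leq C/n$, and $0<-\varepsilon\leq C\eta/n$ by \eqref{eqn: eps}. Now \eqref{eqn: F0} yields $\gamma_1=-\varepsilon>0$ and
\[0\leq\gamma_j\leq-\varepsilon+j(1-a)(a-\beta)\leq C\eta/n .\qedhere\]
\end{proof}

Put $\rho=-r$ and $S_i=\rho_2+\dots+\rho_i$, with $S_0=S_1=0$. Let
$$M_j=[s^j]\,(\kappa s-\theta\rho)(1-F).$$
Then \eqref{eqn: recursion} says that $(\nu-j)\rho_j=M_j$ for $j<\nu$ and $\Omega=-M_\nu$. So the next lemma completes the proof of Theorem \ref{thm: signs}.

\begin{lemma}
There is $\delta>0$, independent of $n$, such that for $\eta\leq\delta$
$$0<M_j\leq\kappa\gamma_{j-1}+3S_{j-1},\qquad 2\leq j\leq\nu .$$
\end{lemma}

\begin{proof}
For $j=2$ we have $M_2=\kappa\gamma_1$. Let $j\geq3$ and assume the claim for smaller indices. Then $\rho_2,\dots,\rho_{j-1}$ are positive.

Set $\ell=\lfloor j/2\rfloor\leq\nu/2$ and $\mu=\nu S_\ell$. For $2\leq i\leq\ell$ we have $\nu-i\geq\nu/2$, and so
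$$S_i\leq\Big(1+\frac6\nu\Big)S_{i-1}+\frac{C\eta}{n\nu}.$$
Iterating gives $S_\ell\leq C\eta/n$, that is, $\mu\leq C\eta$. This constant depends only on Lemma \ref{lemma: gamma}, and we choose $\delta$ so small that $\mu\leq\frac12$.

Write $W=(1+z_+)^{-1}(1+z_-)^{-1}$, where
$$z_+=\frac{\alpha_+\rho}{1-as},\qquad z_-=\frac{\alpha_-\rho}{1-bs}.$$
For $i\leq j-1$ we have $0\leq[s^i]z_\pm\leq S_i$. Among any $k$ indices with sum $i$, at most one exceeds $\ell$. Singling out a largest index, we see that a monomial of degree $k$ in $z_\pm$ has $s^i$-coefficient at most $k\mu^{k-1}S_i$. There are $k+1$ such monomials, so
$$\big|[s^i](1-W)\big|\leq CS_i,\qquad \big|[s^i](1-W-z_+-z_-)\big|\leq C\mu S_i .$$
By Lemma \ref{lemma: gamma}, we also have $|[s^i]\,\gamma(1-W)|\leq C\eta S_i$. Since $1-F=\gamma+(1-W)-\gamma(1-W)$, it follows that for $i\leq j-1$
\begin{equation}\label{eqn: 1-F}
\big|[s^i](1-F-\gamma-z_+-z_-)\big|\leq C\eta S_i,\qquad \big|[s^i](1-F)\big|\leq \frac{C\eta}n+CS_i .
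\end{equation}
The second estimate gives
$$\big|[s^j]\,(\theta\rho)(1-F)\big|\leq C\eta S_{j-1}+C\nu\sum_{i=2}^{j-1}\rho_iS_{j-i}\leq C\eta S_{j-1}.$$
In the last step we split the sum into $i\leq\ell$ and $i>\ell$; each part is at most $S_\ell S_{j-1}$.

Combining this with the first estimate in \eqref{eqn: 1-F}, we obtain
$$\Big|M_j-\kappa\gamma_{j-1}-\sum_{i=2}^{j-1}\rho_i\,(a^{j-i}+b^{j-i})\Big|\leq C\eta S_{j-1}.$$
The sum lies between $c_0S_{j-1}$ and $2S_{j-1}$, and $S_{j-1}>0$. So the claim holds for $j$, provided $C\delta<\min(c_0,1)$.
\end{proof}

\section{Nilmanifolds and other closed examples}
\label{sec: examples}

We now prove Theorem \ref{thm: closed}. A left-invariant metric on a simply connected Lie group with $Ric-c\,Id\in Der(\mathfrak g)$ is a Ricci soliton \cite{Lauret}. Expanding solitons may be rescaled to have a common constant $c$. Their product is then a soliton, and the numbers $m$ add. A Euclidean factor contributes $0$, and hyperbolic space $H^3$ contributes $3$.

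On a nilpotent Lie algebra with orthonormal basis $\{e_i\}$, the Ricci tensor is
\begin{equation}\label{eqn: nil ric}
ric(X,X)=-\frac12\sum_i|[X,e_i]|^2+\frac12\sum_{i<j}\ip{[e_i,e_j],X}^2 .
\end{equation}
In each example below the given basis is declared orthonormal, and it diagonalizes $Ric$.

\begin{example}
The Heisenberg group $\mathrm{Heis}^{2k+1}$, with brackets $[X_i,Y_i]=Z$, is a soliton with $m=k/(k+2)$.
\end{example}

Indeed, $Ric$ equals $-\frac12$ on $X_i,Y_i$ and $\frac k2$ on $Z$. So $c=-\frac{k+2}2$ and $sc=-\frac k2$.

\begin{example}
The group $U_k$ of unipotent upper triangular $k\times k$ matrices, with basis $E_{ij}$, $i<j$, is a soliton with $m=(k-1)(k-2)/6$.
\end{example}

Here $Ric\,E_{ij}=(j-i-\frac k2)E_{ij}$. So $c=-\frac k2$ and $sc=-k(k-1)(k-2)/12$. In particular, $U_4$ has dimension $6$ and $m=1$, while $U_5$ has dimension $10$ and $m=2$.

\begin{example}
For $k\geq0$, let $A_k$ be the nilpotent group of dimension $2k+5$ with basis $X,e_1,\dots,e_4,v_1,v_1',\dots,v_k,v_k'$ and non-trivial brackets
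$$[X,e_1]=\sqrt3\,e_2,\quad [X,e_2]=2e_3,\quad [X,e_3]=\sqrt3\,e_4,\quad [X,v_i]=v_i' .$$
It is a soliton with $m=1-2/(k+12)$.
\end{example}

The eigenvalues of $Ric$ are $-\frac{k+10}2$ on $X$, then $-\frac32,-\frac12,\frac12,\frac32$ on $e_1,\dots,e_4$, and $-\frac12,\frac12$ on $v_i,v_i'$. Thus $Ric-c\,Id$ is a derivation for $c=-\frac{k+12}2$, and $sc=-\frac{k+10}2$.

All of these algebras have rational structure constants after rescaling the basis. By Malcev's criterion, the groups admit cocompact lattices.

\subsection*{Proof of Theorem \ref{thm: closed}}
Consider the $n$-dimensional solitons
$$H^3\times\mathrm{Heis}^{n-3}\quad(n\geq6),\qquad U_4\times U_5\times A_{\nu-12}\times\mathbb R^3\quad(n\geq24).$$
Both have $m=3+(1-2/\nu)=m_*$, so they are obstruction-flat by Theorems \ref{thm: main} and \ref{thm: signs}. Both have closed quotients of the stated type. Since $H^3$ is a solvable group with a left-invariant metric, Lemma \ref{lemma: not conformally Einstein} below shows that neither is conformally Einstein on any open set. This proves (i) and (ii).

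For (iii), take $U_5\times U_5\times\mathbb R^{n-20}$ with $n\geq\max(20,4/\delta)$. Here $m=4=m_*+4/n$, so $\lambda<0$ by Theorem \ref{thm: signs} (iii). The solution in Corollary \ref{cor: solution} is left-invariant, and hence descends to a closed nilmanifold. The norm of its curvature is a positive constant times $(1+\nu\lambda t)^{-1/\nu}$, which blows up at $t=1/(\nu|\lambda|)$. \qed

\medskip

It remains to prove the following.

\begin{lemma}\label{lemma: not conformally Einstein}
Let $S=S'\times N$, where $S'$ is solvable (possibly trivial) and $N$ is nilpotent and non-abelian. If $\dim S=n\geq4$, then a product of left-invariant metrics on $S$ is not conformally Einstein on any open set.
\end{lemma}

\begin{proof}
The metric $u^{-2}g$ is Einstein precisely when
$$\tf\Big(\nabla^2u+\frac{u}{n-2}\,ric\Big)=0 .$$
The germs at the identity of complex solutions of this linear equation form a finite-dimensional space \cite{BEG}. By homogeneity, it suffices to show that this space is zero.

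Suppose it is not. The right-invariant vector fields are Killing, so they act on this space. By Lie's theorem they have a common eigenvector $u$. The eigenvalue is a character of $\mathfrak s$, and so defines a bi-invariant complex $1$-form $\xi$ which vanishes on $[\mathfrak s,\mathfrak s]$. We have $du=u\,\xi$, and in particular $u$ has no zeros. Hence
\begin{equation}\label{eqn: xi}
\nabla\xi+\xi\otimes\xi+\frac1{n-2}\,ric=\zeta\,g
\end{equation}
at the identity, for some $\zeta\in\mathbb C$.

For $X\in\mathfrak n$ and an orthonormal basis $\{e_i\}$ of $\mathfrak n$, the Koszul formula gives
$$(\nabla_X\xi)(X)=-\sum_i\xi(e_i)\ip{[e_i,X],X}.$$
This vanishes if $X$ is central or orthogonal to $[\mathfrak n,\mathfrak n]$.

Take a unit central vector $X_0\in[\mathfrak n,\mathfrak n]$. Then $\xi(X_0)=0$, and $ric(X_0,X_0)>0$ by \eqref{eqn: nil ric}. So \eqref{eqn: xi} shows that $\zeta$ is real and positive.

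Now let $\mathfrak v$ be the orthogonal complement of $[\mathfrak n,\mathfrak n]$ in $\mathfrak n$. On $\mathfrak v$ we have $ric\leq0$ by \eqref{eqn: nil ric}. So \eqref{eqn: xi} shows that $\xi(X)^2$ is real and positive for every non-zero $X\in\mathfrak v$. Thus $\xi$ is a real linear form on $\mathfrak v$ without kernel. This is impossible, since $\dim\mathfrak v\geq2$.
\end{proof}

\begin{remark*}
The soliton $\mathrm{Heis}^3\times\mathbb R^{n-3}$ has $m=\frac13$, so it is a non-gradient expanding obstruction soliton in every even dimension $n\geq4$. Hence, for large $n$, nilpotent groups carry expanding, static and shrinking non-flat self-similar solutions of \eqref{eqn: flow}.
\end{remark*}

\section{Further examples and questions}
\label{sec: questions}

Let $A\neq0$ be a symmetric matrix, and give $\mathbb R\ltimes_A\mathbb R^{n-1}$ its standard left-invariant metric. The Ricci endomorphism is $-\tr A^2$ on $\mathbb R$ and $-(\tr A)A$ on $\mathbb R^{n-1}$. So this is a Ricci soliton with $c=-\tr A^2$ and
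$$m=1+\frac{(\tr A)^2}{\tr A^2}.$$
Every $m\in[1,n]$ occurs in this way. In particular, solvable groups carry both expanding and shrinking obstruction solitons in each even dimension $n\geq4$, and every zero of $\omega_n$ in $[1,n)$ is realized by a non-Einstein, obstruction-flat solvmanifold.

By Theorems \ref{thm: main} and \ref{thm: signs}, a non-Einstein homogeneous Ricci soliton is obstruction-flat exactly when $m$ is a zero of $\omega_n$. There are at most $n/2-1$ such values, the least being $4-4/n$.

\begin{question}
Does $\omega_n$ have $n/2-1$ distinct real zeros, all lying in $[4-4/n,\,n-1]$?
\end{question}

The formulas in the introduction show that it does for $n\leq8$. We also do not know the least dimension in which parts (ii) and (iii) of Theorem \ref{thm: closed} hold.

\end{document}
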